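\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Generalized symmetries and local conservation laws of the (2+1)-dimensional Davey--Stewartson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every generalized symmetry of the (2+1)-dimensional Davey--Stewartson system, in standard or potential form, is equivalent to a Lie point symmetry, and we find all local conservation laws of both forms. The order is not bounded in advance, and the integrable cases are included.
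\end{abstract}

\section{Introduction}

In Ref.~\cite{GO2023}, G\"ung\"or and \"Ozemir discuss the symmetries of the Davey--Stewartson (DS) system \cite{DS1974} in its potential form
\begin{subequations}\label{pot}
\begin{align}
i\psi_t+\psi_{xx}+\epsilon_1\psi_{yy}&=\epsilon_2|\psi|^2\psi+\psi w_y,\\
w_{xx}+\delta_1w_{yy}&=\delta_2(|\psi|^2)_y .
\end{align}
\end{subequations}
Taking $w_y$ as the new mean field, again called $w$, gives the standard form
\begin{subequations}\label{std}
\begin{align}
i\psi_t+\psi_{xx}+\epsilon_1\psi_{yy}&=\epsilon_2|\psi|^2\psi+\psi w,\\
w_{xx}+\delta_1w_{yy}&=\delta_2(|\psi|^2)_{yy}.
\end{align}
\end{subequations}
Throughout, $\epsilon_1=\pm1$, the constants $\epsilon_2,\delta_1,\delta_2$ are real, and $\delta_2\neq0$, so that the wave does drive the mean field. As observed in \cite{GO2023}, the integrable system studied in \cite{DK2023} is equivalent to \eqref{pot} with
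\begin{equation}\label{integrable}
\delta_1=-\epsilon_1,\qquad \delta_2=2\epsilon_1\epsilon_2,\qquad \epsilon_2=\pm1 .
\end{equation}

The Lie point symmetries of \eqref{std} are due to Champagne and Winternitz \cite{CW1988}. Those of \eqref{pot} are due to G\"on\"ul and \"Ozemir \cite{GonO2022} and form the basis of the discussion in \cite{GO2023}. Point symmetries are also known for three-component \cite{GA2006}, variable-coefficient \cite{GO2016}, (3+1)-dimensional \cite{O2020} and dispersionless \cite{GO2021} versions. To describe both algebras at once, put $m=1$ for \eqref{pot} and $m=0$ for \eqref{std}. With $\psi=Me^{i\sigma}$ the general element is
\begin{equation}\label{V}
\mathcal V=\tau\partial_t+\xi\partial_x+\eta\partial_y-\frac{\dot\tau}{2}M\partial_M+\theta\partial_\sigma-\Big(\frac{2-m}{2}\dot\tau w+h\Big)\partial_w,
\end{equation}
where
\begin{equation}\label{coef}
\begin{gathered}
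\xi=\frac{\dot\tau}{2}x+\alpha,\qquad \eta=\frac{\dot\tau}{2}y+\beta,\\
\theta=\frac{\ddot\tau}{8}(x^2+\epsilon_1y^2)+\frac{\dot\alpha x+\epsilon_1\dot\beta y}{2}+\mu .
\end{gathered}
\end{equation}
For $m=0$ one has $h=\theta_t$, and for $m=1$
\begin{equation}\label{h}
h=\frac{\dddot\tau}{8}\Big(x^2y+\frac{\epsilon_1}{3}y^3\Big)+\frac{\ddot\alpha}{2}xy+\frac{\epsilon_1\ddot\beta}{4}(y^2-\delta_1x^2)+\dot\mu y-\gamma x-\kappa .
\end{equation}
The real functions $\tau,\alpha,\beta,\mu,\gamma,\kappa$ of $t$ are subject only to
\begin{equation}\label{tau}
(\epsilon_1+\delta_1)\dddot\tau=0 .
\end{equation}

These results concern vector fields whose coefficients contain no derivatives. For an integrable system one expects more. Ref.~\cite{GO2023} ends by recalling the infinitely many conserved quantities of the integrable DS system \cite{Omote1988}, and a hierarchy of higher flows is known as well \cite{FS1988}. These flows are written with inverse derivatives, as is usual in 2+1 dimensions \cite{MY1998}. This does not exclude local higher symmetries. The variable $w$ and its time derivatives already encode some inverse derivatives of $\psi$, and a symmetry may depend on $t,x,y$ or be nonpolynomial. We know of no earlier bound on the order of the local symmetries or conservation laws of \eqref{pot} or \eqref{std}. Our main result settles the question.

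\begin{thm}\label{main}
Let $\delta_2\ne0$. Every generalized symmetry of \eqref{pot} or \eqref{std}, depending smoothly on $t,x,y,\psi,\bar\psi,w$ and on derivatives of any finite order, is locally equivalent to one of the point symmetries \eqref{V}--\eqref{tau}.
\end{thm}

From it we obtain all local conservation laws. Those of \eqref{pot} are in one-to-one correspondence with the fields \eqref{V} (Theorem~\ref{clpot}). Those of \eqref{std} reduce to the balance of mass and four families with zero density (Theorem~\ref{clstd}).

Classifications to all orders are known for the Navier--Stokes \cite{GY1989}, Einstein \cite{AT1996} and Euler \cite{Shev2026} equations. We use the symbolic representation of differential polynomials (see \cite{MNW2009}) and a resonance argument in the spirit of Zakharov and Schulman \cite{ZS1980}. These tools apply to polynomials, so we must first prove that smooth symmetries are polynomial. The obstacle is that the mean field operator has characteristic directions in the $(x,y)$-plane, real or complex, along which the usual highest-derivative argument fails. Lemma~\ref{key} removes it by a commutator argument related to the characteristic Lie algebras of \cite{LSS1982}.

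\section{The determining equations}

Let $u=\psi$, $v=\bar\psi$ and
\[
P(k)=k_1^2+\epsilon_1k_2^2,\qquad L(k)=k_1^2+\delta_1k_2^2 .
\]
Written without an argument, $P$ and $L$ denote the total differential operators $P(D_x,D_y)$ and $L(D_x,D_y)$. Both systems take the form $\Delta_1=\Delta_2=\Delta_3=0$, where
\begin{equation}\label{sys}
\begin{gathered}
\Delta_1=iu_t+Pu-\epsilon_2u^2v-uD_y^mw,\qquad \Delta_2=\bar\Delta_1,\\
\Delta_3=Lw-\delta_2D_y^{2-m}(uv).
\end{gathered}
\end{equation}
These equations are homogeneous if $u,v,D_x,D_y$ have \emph{weight} $1$, $D_t$ has weight $2$ and $w$ has weight $2-m$.

Rank derivatives by weight, then by the number of $t$-derivatives, then by the number of $x$-derivatives. The leading derivatives $u_t,v_t,w_{xx}$ belong to different unknowns, so there are no integrability conditions. Coordinates on the infinite prolongation are therefore $t,x,y$ and
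\begin{equation}\label{z}
u_{x^ay^b},\qquad v_{x^ay^b},\qquad w_{t^jx^ey^b},\qquad a,b,j\ge0,\quad e\in\{0,1\}.
\end{equation}
We write $z_I$ for the coordinates \eqref{z} and $z=(u,v,w)$. Their weights are positive, and finitely many have a given weight. Each total derivative of $z_I$ is a homogeneous polynomial in \eqref{z} with constant coefficients.

We work near an arbitrary point, on a product of intervals and discs. It need not contain the origin, so singularities at $\psi=0$ are allowed. Let $\cA$ be the algebra of smooth complex functions of $t,x,y$ and finitely many $z_I$. Let $\cP\subset\cA$ consist of the polynomials in the $z_I$ with coefficients smooth in $t,x,y$. Integration along segments shows that $f\in\cP$ whenever all $\partial f/\partial z_I\in\cP$.

Up to equivalence, a generalized symmetry is given by a characteristic $Q=(A,B,C)\in\cA^3$ that solves the linearized system \cite{Olver1993}
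\begin{subequations}\label{det}
\begin{align}
(iD_t+P)A&=\Phi A+\epsilon_2u^2B+uD_y^mC,\label{detA}\\
(-iD_t+P)B&=\Phi B+\epsilon_2v^2A+vD_y^mC,\label{detB}\\
LC&=\delta_2D_y^{2-m}(vA+uB),\label{detC}
\end{align}
\end{subequations}
where $\Phi=2\epsilon_2uv+D_y^mw$. The reality conditions $B=\bar A$, $C=\bar C$ will be imposed only in Section~\ref{final}.

For polynomials with constant coefficients we use symbols. Let
\[
R=\C[k_1,k_2]/(L(k)),
\]
a graded ring which is free over $\C[k_2]$ with basis $1,k_1$. The symbols of the coordinates \eqref{z} are $p_1^ap_2^b$, $q_1^aq_2^b$ and $\omega^jk_1^ek_2^b\in R[\omega]$, respectively. For a monomial we take a separate set of variables for each factor, multiply, and symmetrize over factors of the same kind. A polynomial vanishes if and only if its symbols do.

The \emph{degree} of a monomial is its number of factors. Let $D_t^0,D_x^0,D_y^0$ be the parts of the total derivatives that preserve the degree; the remaining parts raise it. On symbols they act as multiplication:
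\begin{equation}\label{symb}
\begin{aligned}
(D_x^0,D_y^0)&\ \longleftrightarrow\ \textstyle\sum p+\sum q+\sum k,\\
D_t^0&\ \longleftrightarrow\ \textstyle i\sum P(p)-i\sum P(q)+\sum\omega ,
\end{aligned}
\end{equation}
with sums over the factors. We write $P^0,L^0$ for the corresponding parts of $P,L$. A nonempty sum $\sum k_2$ is not a zero divisor, since each ring of symbols is free over the polynomial ring in its variables $k_2$.

\section{The generalized symmetry algebra}

\subsection{Polynomiality of the characteristics}

Choose $c\in\C$ with $c^2=-\delta_1$, so that $L=(D_x+cD_y)(D_x-cD_y)$.

\begin{lemma}\label{key}
Let $D=D_x+cD_y$. If $f\in\cA$ and $Df\in\cP$, then $f\in\cP$. Consequently $D$ and $L$ are injective on $\cA/\cP$.
\end{lemma}

\begin{proof}
Consider derivations $Y=\sum_IY^I\partial/\partial z_I$, possibly infinite sums, where the $Y^I$ are polynomials with constant coefficients. Let $\cK$ be the space of those for which $Yf\in\cP$. Every such derivation preserves $\cP$, as does $D$, and $Df\in\cP$. Hence $\cK$ is closed under commutators and under $\ad Y=[Y,D]$.

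Suppose $f\notin\cP$, and let $j$ be the largest weight of a coordinate with $\partial f/\partial z_I\notin\cP$. All $\partial/\partial z_I$ of weight greater than $j$ lie in $\cK$. If $Y\in\cK$ is homogeneous and lowers weights by $j$, then $Y^I$ is zero when $z_I$ has weight below $j$ and constant when it has weight $j$. The constant part of $Y$ therefore lies in $\cK$ too. By the choice of $j$, these constant parts do not span all directions of weight $j$. So there is a nonzero linear form $\ell$ of weight $j$ in the $z_I$ such that
\begin{equation}\label{ann}
Y\ell=0\quad\text{for every }Y\in\cK\text{ that lowers weights by }j .
\end{equation}

First take $Y=[\partial/\partial z_J,D]$ with $z_J$ of weight $j+1$. Then $Y\ell$ is the coefficient of $z_J$ in $D\ell$, so the linear part of $D\ell$ vanishes. Multiplication by $p_1+cp_2$ is injective on $\C[p]$, and the kernel of $k_1+ck_2$ on $R[\omega]$ is $(k_1-ck_2)\C[\omega,k_2]$. Thus, for a nonzero polynomial $g$,
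\[
\ell=g(D_t,D_y)(w_x-cw_y),\qquad D\ell=\delta_2\,g(D_t,D_y)D_y^{2-m}(uv).
\]
The quadratic part of $D\ell$ is bilinear in the derivatives of $u$ and $v$. Its symbol
\begin{equation}\label{n}
n(p,q)=\delta_2\,g\big(iP(p)-iP(q),\,p_2+q_2\big)\,(p_2+q_2)^{2-m}
\end{equation}
is homogeneous of degree $j-1$.

Now use the linear coordinates $u_{ab}=D_y^aD^bu$ and $v_{ab}=D_y^aD^bv$. Their symbols are $p_2^a\lambda^b$ and $q_2^a\nu^b$, where $\lambda=p_1+cp_2$ and $\nu=q_1+cq_2$. For $a,a'\ge0$ and $b,b'\ge j$ put
\[
N=a+b+a'+b'+2-j,\qquad Z=\frac{\partial}{\partial v_{a'b'}},\qquad Y=\Big[\frac{\partial}{\partial u_{ab}},\ad^NZ\Big].
\]
Then $Y\in\cK$ lowers weights by $j$, and $Y\ell$ is the coefficient of $u_{ab}$ in
\[
(\ad^NZ)\ell=\sum_{l=0}^{N-1}(-1)^l\binom Nl D^lZD^{N-1-l}(D\ell).
\]
The term $l=N$ is absent because $Z\ell=0$. Only the quadratic part of $D\ell$ and the degree-preserving part of $D$ contribute to this coefficient. We have
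\[
\sum_{l=0}^{N-1}(-1)^l\binom Nl\lambda^l(\lambda+\nu)^{N-1-l}=\frac{\nu^N-(-\lambda)^N}{\lambda+\nu}=\sum_{l+l'=N-1}(-\lambda)^l\nu^{l'} ,
\]
so $Y\ell$ is the coefficient of $p_2^a\lambda^bq_2^{a'}\nu^{b'}$ in $n\sum_{l+l'=N-1}(-\lambda)^l\nu^{l'}$.

A monomial $p_2^aq_2^{a'}\lambda^e\nu^{e'}$ of $n$ has $e+e'=j-1-a-a'$. Hence $e\le b$, $e'\le b'$ and $(b-e)+(b'-e')=N-1$, and the monomial contributes with the factor $(-1)^{b-e}$. It follows that $(-1)^bY\ell$ is the coefficient of $p_2^aq_2^{a'}$ in $n|_{\lambda=-1,\,\nu=1}$. By \eqref{ann} and homogeneity, $n$ vanishes on the hyperplane $\lambda+\nu=0$.

On this hyperplane $p_2+q_2$ and $p-q$ are arbitrary, and
\[
P(p)-P(q)=(p_2+q_2)\big(-c(p_1-q_1)+\epsilon_1(p_2-q_2)\big)
\]
takes every value when $p_2+q_2\neq0$. Since $\delta_2\ne0$, \eqref{n} forces $g=0$, a contradiction. The result holds for both signs of $c$, which gives the assertion about $L$.
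\end{proof}

\begin{prop}\label{poly}
Every solution $Q\in\cA^3$ of \eqref{det} belongs to $\cP^3$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the space of finite sums $\sum f_I\,dz_I$ with $f_I\in\cA/\cP$. For $f\in\cA$ put $df=\sum(\partial f/\partial z_I)\,dz_I\in\Lambda$, so that $df=0$ exactly when $f\in\cP$. The total derivatives act on $\Lambda$ by the Leibniz rule, with $D_x\,dz_I$ equal to the differential of the polynomial $D_xz_I$, and likewise for $D_y,D_t$. They commute with $d$. From \eqref{det} we get
\begin{align}
(iD_t+P)\,dA={}&\Phi\,dA+\epsilon_2u^2dB+uD_y^m\,dC\notag\\
&+A\,d\Phi+(2\epsilon_2uB+D_y^mC)\,du,\label{dA}\\
L\,dC={}&\delta_2D_y^{2-m}(v\,dA+u\,dB+A\,dv+B\,du),\label{dC}
\end{align}
and an equation for $dB$ analogous to \eqref{dA}.

\emph{Dependence on $w$.} Let $\Lambda_{-1}$ be spanned by the $du_{x^ay^b}$ and $dv_{x^ay^b}$. For $K\ge0$ let $\Lambda_K$ be spanned by these and the $dw_{t^jx^ey^b}$ with $j\le K$. By \eqref{sys}, $D_x$ and $D_y$ preserve $\Lambda_{-1}$ and $\Lambda_0$. Therefore $D_t\Lambda_{-1}\subset\Lambda_0$, and then $D_t\Lambda_K\subset\Lambda_{K+1}$ for all $K$. In particular the differential of $D_t^KD_y^b(uv)$ involves only the generators of $\Lambda_{K-1}$. So $D_x$ and $D_y$ preserve each $\Lambda_K$, and on
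\[
\Lambda_K/\Lambda_{K-1}\cong(\cA/\cP)\otimes R,\qquad K\ge0,
\]
they act as $D_x+k_1$ and $D_y+k_2$. The map induced by $D_t$ from each of these quotients to the next is bijective.

Take the least $K$ with $dA,dB,dC\in\Lambda_K$, and suppose $K\ge0$. Every term of \eqref{dA} other than $iD_t\,dA$ lies in $\Lambda_K$, so $dA\in\Lambda_{K-1}$. Likewise $dB\in\Lambda_{K-1}$. By \eqref{dC}, the class $S$ of $dC$ in $(\cA/\cP)\otimes R$ satisfies
\[
\big(L+2k_1D_x+2\delta_1k_2D_y\big)S=0 .
\]
The coefficients of the part of $S$ of lowest degree in $k$ are thus annihilated by $L$. Lemma~\ref{key} gives $S=0$, contradicting the choice of $K$. Hence $dA,dB,dC\in\Lambda_{-1}$.

\emph{Dependence on $u$ and $v$.} Give $du_{x^ay^b}$ and $dv_{x^ay^b}$ the order $a+b$, and ignore the $dw$-components of \eqref{dA}. By \eqref{sys},
\[
D_t\,du_{x^ay^b}=iP\,du_{x^ay^b}+\cdots,\qquad D_t\,dv_{x^ay^b}=-iP\,dv_{x^ay^b}+\cdots,
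\]
where the dots have order at most $a+b$. This includes the terms that arise when $w_{xx}$ is eliminated from $D_x^aD_y^{b+m}w$.

Suppose $(dA,dB)\ne0$, and let $n$ be the highest order that occurs in this pair. Since $L$ raises the order by exactly two, \eqref{dC} shows that $dC$ has order at most $n-m$. The right-hand side of \eqref{dA} then has order at most $n$.

Let $r(p)$ and $r'(q)$ be the symbols of the $du$- and $dv$-parts of $dA$ of order $n$; their coefficients lie in $\cA/\cP$. The terms of order $n+2$ in \eqref{dA} give $2P(q)r'=0$, so $r'=0$. The $du$-terms of order $n+1$ give
\[
0=(p_1D_x+\epsilon_1p_2D_y)\,r=\big(p_1D+(\epsilon_1p_2-cp_1)D_y\big)\,r .
\]
Expand $r$ in the independent variables $p_1$ and $\epsilon_1p_2-cp_1$. The coefficient of the highest power of $p_1$ is annihilated by $D$, so $r=0$ by Lemma~\ref{key}. The same argument applies to $dB$, contradicting the choice of $n$.

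Thus $A,B\in\cP$. Then $LC\in\cP$ by \eqref{detC}, and $C\in\cP$ by Lemma~\ref{key}.
\end{proof}

\subsection{Symmetries with constant coefficients}

We say that a polynomial triple has \emph{level} $N$ if $A,B$ are homogeneous of weight $N+1$ and $C$ is homogeneous of weight $N+2-m$. Thus $z_t$ has level $2$, and $z_x,z_y$ have level $1$.

\begin{prop}\label{const}
A polynomial solution of \eqref{det} with constant coefficients and of level $N\ge1$ is a linear combination of $z_t,z_x,z_y$. In particular it vanishes if $N\ge3$.
\end{prop}

\begin{proof}
Denote by $Q_d=(A_d,B_d,C_d)$ the part of degree $d$. Since $N\geq1$, we have $Q_0=0$. The first nonzero part satisfies
\begin{equation}\label{free}
(iD_t^0+P^0)A_d=0,\qquad(-iD_t^0+P^0)B_d=0,\qquad L^0C_d=0 .
\end{equation}
By \eqref{symb}, the first operator multiplies symbols by
\[
\textstyle\Omega=i\sum\omega-\sum P(p)+\sum P(q)+P\big(\sum p+\sum q+\sum k\big).
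\]
If there is a $w$-factor, $\Omega$ is linear in one $\omega$ with coefficient $i$, so it is not a zero divisor. If there is none, $\Omega$ lies in a polynomial ring. It is then nonzero when there is a $v$-factor, since it contains $2P(q)$, and when there are two $u$-factors, since it contains their cross term. So $A_d$ can only be linear in the derivatives of $u$, and similarly $B_d$ in those of $v$. The multiplier of $L^0$ is monic in a variable $p_1$ or $q_1$ whenever one is present. So $C_d$ involves only $w$ and its derivatives.

\emph{The first nonzero part has degree one.} If $d\ge2$, then $A_d=B_d=0$, and the terms of degree $d+1$ in \eqref{detA} read
\[
(iD_t^0+P^0)A_{d+1}=u\,(D_y^0)^mC_d .
\]
Take the component with one $u$-factor and $d$ $w$-factors, and write $k$ and $\omega$ for the sums over the latter. In symbols,
\begin{equation}\label{Om}
\Omega\,\hat A=k_2^m\,\hat C_d,\qquad \Omega=i\omega+P(p+k)-P(p).
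\end{equation}
The right-hand side of the first equation is independent of $p$. But $\Omega$ has degree one in $p_2$, and its leading coefficient $2\epsilon_1k_2$ is not a zero divisor. Hence $\hat A=0$ and $C_d=0$, which is impossible. So a symmetry with $Q_0=Q_1=0$ is zero.

\emph{The linear part.} By \eqref{free},
\[
A_1=r(D_x,D_y)u,\qquad B_1=\tilde r(D_x,D_y)v,\qquad C_1=s(D_t,D_x,D_y)w,
\]
with $s\in R[\omega]$ written in the basis $1,k_1$. None of $r,\tilde r,s$ has a constant term, because $N\geq1$. We have $(iD_t+P)A_1=r(D_x,D_y)(\epsilon_2u^2v+uD_y^mw)$. The component of \eqref{detA} bilinear in $u$ and $w$ is therefore
\[
\Omega\,\hat A_2+k_2^m\big(r(p+k)-r(p)-s(\omega,k)\big)=0,
\]
with $\Omega$ as in \eqref{Om}. Substitute the value of $\omega$ for which $\Omega=0$, and cancel $k_2^m$. This gives the resonance condition
\begin{equation}\label{res}
r(p+k)-r(p)=s\big(iP(p+k)-iP(p),\,k\big)\qquad\text{in }R[p].
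\end{equation}

Let $\tau\omega+\xi k_1+\eta k_2$ be the part of $s$ linear in $(\omega,k)$. The relation defining $R$ is quadratic, so we may compare the terms of \eqref{res} that are linear in $k$. They give $\nabla r=i\tau\nabla P+(\xi,\eta)$, that is,
\[
r=i\tau P(p)+\xi p_1+\eta p_2 .
\]
Now \eqref{res} says that $s-\tau\omega-\xi k_1-\eta k_2$ vanishes under the substitution for $\omega$. Comparing the highest powers of $p_2$ shows that this polynomial is zero. In the same way \eqref{detB} gives $\tilde r=-i\tau P(q)+\xi q_1+\eta q_2$.

The symmetry $Q-\tau z_t-\xi z_x-\eta z_y$ thus has no linear part, and so it vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{final}

By Proposition~\ref{poly}, $Q$ is a finite sum of components $Q^{[N]}$ of level $N$, with coefficients depending on $t,x,y$. Separate \eqref{det} according to weight. An $x$- or $y$-derivative falling on a coefficient lowers the weight of the resulting term by one, and a $t$-derivative lowers it by two. Hence, with its coefficients frozen at any point $(t,x,y)$, the top component solves \eqref{det}. By Proposition~\ref{const} there are no levels above $2$, and $Q^{[2]}=\tau(t,x,y)z_t$.

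The operator $iD_t^0+P^0$ annihilates everything linear in the derivatives of $u$. So the terms of weight $4$ in \eqref{detA} that are linear in these derivatives reduce to
\[
2i(\tau_xD_x+\epsilon_1\tau_yD_y)Pu=0 ,
\]
and $\tau=\tau(t)$. It follows that $Q^{[1]}$, with frozen coefficients, also solves \eqref{det}. Hence $Q^{[1]}=\xi z_x+\eta z_y$, where $\xi,\eta$ are functions of $t,x,y$.

Put $X=\tau D_t+\xi D_x+\eta D_y$ and impose the reality conditions. The remaining levels are at most $0$, so
\[
A=Xu+\varphi u+\varphi_1v+\varphi_2w+\varphi_0,\qquad C=Xw+\chi w+h+\tilde C .
\]
The coefficients depend on $t,x,y$, and $\tilde C$ is a polynomial in $u,v$ and their derivatives with no term of degree zero. The coefficients of the monomials $v_{xx}$, $w_t$ and $D_y^mw$ in \eqref{detA} give in turn $\varphi_1=\varphi_2=\varphi_0=0$. Equations \eqref{detA} and \eqref{detC} become
\begin{align}
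&[iD_t+P,X]u-u[D_y^m,X]w+(i\varphi_t+P\varphi)u+2\varphi_xu_x+2\epsilon_1\varphi_yu_y\notag\\
&\qquad=\epsilon_2(\varphi+\bar\varphi)u^2v+uD_y^m(\chi w+h),\label{low1}\\
&[L,X]w-\delta_2[D_y^{2-m},X](uv)+L(\chi w+h+\tilde C)\notag\\
&\qquad=\delta_2D_y^{2-m}\big((\varphi+\bar\varphi)uv\big).\label{low2}
\end{align}

Eliminate $w_{xx}$ from \eqref{low2}. Monomials in $u,v$ carrying two or more $x$-derivatives then come only from $L\tilde C$. Those with the largest number of $x$-derivatives show that $\tilde C=0$. The term $\delta_2(2-m)\xi_yD_xD_y^{1-m}(uv)$ next gives $\xi_y=0$.

Eliminate $u_t$ from \eqref{low1}. The coefficients of $u_{xx},u_{yy},u_{xy}$ and $uD_y^mw$ give
\[
2\xi_x=2\eta_y=\dot\tau,\qquad\eta_x=0,\qquad\chi=\frac{2-m}{2}\dot\tau .
\]
Equation \eqref{low2} now reduces to $\varphi+\bar\varphi=\dot\tau$ and $Lh=0$. Write $\varphi=\dot\tau/2-i\theta$ with $\theta$ real. What remains of \eqref{low1} is equivalent to the first three of the equations
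\begin{equation}\label{last}
2\theta_x=\xi_t,\qquad2\epsilon_1\theta_y=\eta_t,\qquad\partial_y^mh=\theta_t,\qquad Lh=0 .
\end{equation}
The first two give \eqref{coef}. The last two imply $L\theta_t=0$, which is \eqref{tau}. They give $h=\theta_t$ for $m=0$ and \eqref{h} for $m=1$. Thus
\begin{equation}\label{Q}
A=X\psi+\Big(\frac{\dot\tau}{2}-i\theta\Big)\psi,\qquad C=Xw+\frac{2-m}{2}\dot\tau w+h,
\end{equation}
which is the characteristic of $-\mathcal V$. Conversely, \eqref{Q} satisfies \eqref{low1} and \eqref{low2} under these conditions. \qed

\begin{rmk}
The hypothesis $\delta_2\neq0$ cannot be dropped. For $\delta_2=0$ and $\delta_1=\epsilon_1$, system \eqref{std} also admits $x\partial_y-\epsilon_1y\partial_x$.
\end{rmk}

\section{Conservation laws}

A local conservation law is a triple $(T,F,G)$ of smooth real differential functions with $D_tT+D_xF+D_yG=0$ on solutions. Two are equivalent if they differ by a triple vanishing on solutions plus a triple whose divergence vanishes identically.

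Both systems can be solved for $u_{xx},v_{xx},w_{xx}$, which puts them in Kovalevskaya form with respect to $x$. For such systems we have the following standard facts (see \cite{MA1979} and \cite[Section 4.3, Theorem 4.26]{Olver1993}). Every conservation law is equivalent to one whose divergence is a combination of $\Delta_1,\Delta_2,\Delta_3$ with differential functions as multipliers. Two laws are equivalent if and only if their multipliers agree on solutions. Applying the Euler operator shows that the multipliers satisfy the adjoint of the linearized system on solutions.

We use the notation
\[
\rho=|\psi|^2,\qquad J^x=\im(\bar\psi\psi_x),\qquad J^y=\im(\bar\psi\psi_y).
\]

\subsection{The potential form}

System \eqref{pot} is the Euler--Lagrange system of $\cL=-\im(\bar\psi\psi_t)-H$, where
\[
H=|\psi_x|^2+\epsilon_1|\psi_y|^2+\frac{\epsilon_2}{2}\rho^2+\rho w_y-\frac{w_x^2+\delta_1w_y^2}{2\delta_2}.
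\]
Its linearization is self-adjoint. If the divergence of a conservation law is $B\Delta_1+A\Delta_2-C\Delta_3/\delta_2$, then $(A,B,C)$ solves \eqref{det} with $m=1$. By Theorem~\ref{main} it agrees on solutions with \eqref{Q}.

Conversely, every characteristic \eqref{Q} is variational. The variation of $\cL$ is the sum of three contributions:
\begin{align*}
Xz+\tfrac12\dot\tau z&:\quad X\cL+2\dot\tau\cL-\xi_tJ^x-\eta_tJ^y,\\
(-i\theta u,i\theta v,0)&:\quad\theta_t\rho+2\theta_xJ^x+2\epsilon_1\theta_yJ^y,\\
(0,0,h)&:\quad-h_y\rho+(h_xw_x+\delta_1h_yw_y)/\delta_2 .
\end{align*}
By \eqref{last} and $\dot\tau+\xi_x+\eta_y=2\dot\tau$, their sum is
\[
D_t(\tau\cL)+D_x\Big(\xi\cL+\frac{h_xw}{\delta_2}\Big)+D_y\Big(\eta\cL+\frac{\delta_1h_yw}{\delta_2}\Big).
\]
Noether's formula gives the current with multipliers $-(B,A,-C/\delta_2)$, and we obtain the following.

\begin{thm}\label{clpot}
Every local conservation law of \eqref{pot}, of any order, is locally equivalent to exactly one of the laws
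\begin{align*}
T&=\tau H-\xi J^x-\eta J^y+\theta\rho,\\
F&=-2\re(\bar\psi_xA)+\frac{w_xC-h_xw}{\delta_2}-\xi\cL,\\
G&=-2\epsilon_1\re(\bar\psi_yA)+\frac{\delta_1(w_yC-h_yw)}{\delta_2}-\rho C-\eta\cL,
\end{align*}
where $A,C$ are given by \eqref{Q} with $m=1$ and \eqref{coef}--\eqref{tau} hold. In particular, it has a representative of first order.
\end{thm}

\subsection{The standard form}

To keep the two systems apart, denote the mean field of \eqref{std} by $W$. Consider a conservation law of \eqref{std} with divergence $B\Delta_1+A\Delta_2+\Gamma\Delta_3/\delta_2$. The adjoint equations are
\begin{equation}\label{adj}
\begin{aligned}
(iD_t+P)A&=(2\epsilon_2uv+W)A+\epsilon_2u^2B+uD_y^2\Gamma,\\
L\Gamma&=\delta_2(vA+uB),
\end{aligned}
\end{equation}
together with the conjugate of the first.

The substitution $W=w_y$ identifies the coordinates \eqref{z} of the standard system with those of the potential system other than $w_{t^j}$ and $w_{t^jx}$. By \eqref{adj}, the triple $(A,B,D_y\Gamma)$ then solves \eqref{det} with $m=1$. Theorem~\ref{main} gives
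\[
D_y\Gamma=\tau w_t+\xi w_x+\eta w_y+\tfrac12\dot\tau w+h .
\]
The left-hand side is independent of $w_t$ and $w_x$. So $\tau=\alpha=0$ and $D_y\Gamma=\beta W+h$.

Suppose that $\Gamma$ depends on some $z_I$, and choose one of highest weight. Then $D_y\Gamma$ depends on the coordinate $D_yz_I$, which is not $W$. This is impossible, so $\Gamma=\Gamma(t,x,y)$ and $\beta=0$. Hence $A=-i\mu\psi$ and $\Gamma_{yy}=h_y=\dot\mu$, while \eqref{adj} gives $L\Gamma=0$. The solution is
\begin{equation}\label{Gamma}
\Gamma=\frac{\dot\mu}{2}(y^2-\delta_1x^2)+\gamma_0(t)+\gamma_1(t)x+\gamma_2(t)y+\gamma_3(t)xy .
\end{equation}
For these multipliers, $-(B\Delta_1+A\Delta_2+\Gamma\Delta_3/\delta_2)$ equals
\[
\mu\big(\rho_t+2D_xJ^x+2\epsilon_1D_yJ^y\big)-\frac{\Gamma}{\delta_2}\big(LW-\delta_2\rho_{yy}\big),
\]
which is the divergence of the triple below.

\begin{thm}\label{clstd}
Every local conservation law of \eqref{std}, of any order, is locally equivalent to exactly one of the laws
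\begin{align*}
T&=\mu\rho,\\
F&=2\mu J^x-\frac{\Gamma W_x-\Gamma_xW}{\delta_2},\\
G&=2\epsilon_1\mu J^y-\frac{\delta_1(\Gamma W_y-\Gamma_yW)}{\delta_2}+\Gamma\rho_y-\Gamma_y\rho ,
\end{align*}
where $\Gamma$ is given by \eqref{Gamma} and $\mu,\gamma_0,\dots,\gamma_3$ are arbitrary smooth functions of $t$.
\end{thm}

The same argument shows that the laws of Theorem~\ref{clpot} with $(\tau,\alpha,\beta)\ne0$, among them energy and momentum, are not equivalent to any law that is local in $\psi$ and $W=w_y$.

We close with the integrable case. The constants $\epsilon_2$ and $\delta_2$ do not enter \eqref{coef}--\eqref{tau} or \eqref{Gamma}. The values \eqref{integrable} therefore give no local symmetry and no local conservation law beyond those of every other system with $\delta_1=-\epsilon_1$ and $\delta_2\ne0$. In particular, the supply of local conservation laws is infinite only through the arbitrary functions of time. Every symmetry or conservation law of the DS hierarchy that is not equivalent to one listed here must be nonlocal, even after the potential $w$ is introduced. Nonlocal symmetries and conservation laws are not classified in this paper.

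\end{document}
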